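\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Blow-up of dislocation density]{Blow-up of dislocation density\\ in the Groma--Balogh model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional Groma--Balogh system for densities of edge dislocations develops singularities in finite time from data which are H\"older continuous of every order less than one. The singularity comes from the collapse of a dislocation wall, and occurs already for dislocations of a single sign.
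\end{abstract}

\keywords{Dislocation dynamics, nonlocal transport equations, finite time blow-up, weak solutions, Osgood condition}
\subjclass[2020]{35B44, 35Q74, 35F25, 35R09}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for the nonlocal system
\begin{eqnarray}
&&\theta^\pm_t\pm(u\,\theta^\pm)_x=0,\qquad u=K*(\theta^+-\theta^-)\quad\mbox{on}\quad D\times(0,T),\label{eq}\\
&&\theta^\pm(\cdot,0)=\theta^\pm_0\ge 0,\label{ini}
\end{eqnarray}
where $D$ is either $\R^2$ or $\T^2=\R^2/\Z^2$, with points $z=(x,y)$. The kernel is
\begin{equation}\label{K}
K(x,y)=\frac{x\,(x^2-y^2)}{(x^2+y^2)^2},\qquad \widehat K(\xi)=-4\pi i\,\frac{\xi_1\xi_2^2}{|\xi|^4},
\end{equation}
and on the torus one uses the periodic kernel of mean zero with the same symbol.

System \eqref{eq} is the model of Groma and Balogh \cite{GB} for straight parallel edge dislocations. Every horizontal line is a slip plane, $\theta^\pm$ are the densities of dislocations with the two opposite Burgers vectors, and $u$ is the shear stress they generate. Its derivation from a regularized particle system is studied in \cite{GMPS}. In terms of the slips $\rho^\pm$, defined by $\rho^\pm_x=\theta^\pm$, it reads $\rho^\pm_t=\mp u\rho^\pm_x$ with $u=4\pi R_1^2R_2^2(\rho^+-\rho^-)$, where $R_1,R_2$ are the Riesz transforms.

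If all dislocations are positive and lie in one slip plane, then \eqref{eq} reduces to Head's equation $\rho_t=-\pi|\rho_x|(-\partial_x^2)^{1/2}\rho$, see \cite{H}. Biler, Karch and Monneau \cite{BKM} showed that this equation acts as a nonlinear diffusion: the maximum of the density does not increase, its $L^p$-norms decay, and solutions become self-similar. Rates of convergence are given in \cite{CHSV}, and the particle limit with annihilation in \cite{MPP}. In two dimensions, a maximum principle also holds for screw dislocations of one sign, which interact by the Coulomb force \cite{LZ}.

Much less is known when many slip planes interact. Cannone, El Hajj, Monneau and Ribaud \cite{CEMR} constructed global periodic weak solutions of \eqref{eq} with densities in $L\log L$. Local strong solutions were obtained by El Hajj \cite{EH}, and by Li, Miao and Xue \cite{LMX}, who also proved global regularity when a suitable dissipation is added. Wan and Chen \cite{WC} estimated from below the lifespan of small solutions, and recorded global well-posedness as an open question. Edge dislocations of one sign do attract each other in some directions, and the minimizer of their energy with a quadratic confinement is a vertical wall \cite{MRS}. However, we are not aware of any example in which a bounded density becomes infinite in finite time. Here we give such examples.

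\subsection{Main results}

Problem \eqref{eq}--\eqref{ini} is locally well posed for H\"older continuous densities. If $\theta_0^\pm\in C^\gamma(D)$ with $\gamma\in(0,1)$, compactly supported when $D=\R^2$, then there is a unique solution with $\theta^\pm\in C^\gamma$ and $u\in C^{1,\gamma}$ on a maximal interval $[0,T^*)$, see Theorem \ref{th:local}. We call it the H\"older solution. Weak solutions are defined in Section \ref{s2}, and they include those of \cite{CEMR}.

\begin{theorem}[Blow-up in finite time]\label{th:1}
Let $D=\R^2$ or $D=\T^2$, and let $L,\tau>0$. There exist initial data which belong to $C^\gamma(D)$ for every $\gamma<1$, are $C^\infty$ with respect to $x$, satisfy $0\le\theta_0^\pm\le CL$ with an absolute constant $C$, and for which
$$
T^*\le\tau\qquad\mbox{and}\qquad\int_0^{T^*}\big(\|\theta^+(t)\|_\infty+\|\theta^-(t)\|_\infty\big)\dd t=+\infty.
$$
No weak solution with these data is bounded on $D\times(0,T)$ if $T>T^*$.

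If $D=\R^2$, then $\theta_0^+$ has compact support and $\theta_0^-\equiv0$. If $D=\T^2$, then $\int_0^1\theta_0^\pm(x,y)\dd x=L$ for every $y$, as required in \cite{CEMR}.
\end{theorem}

Thus the lifespan cannot be estimated in terms of the maximum of the data. In fact, it can be equal to zero.

\begin{theorem}[Nonexistence of bounded solutions]\label{th:2}
Let $D=\R^2$ and $\theta_0^-\equiv0$. There exists a continuous, compactly supported $\theta_0^+\ge0$ such that \eqref{eq}--\eqref{ini} has no bounded weak solution on any time interval.
\end{theorem}

The $L^p$-estimates of \cite{BKM} fail as well. We say that a solution is \emph{even} if $\theta^\pm(-x,y,t)=\theta^\pm(x,y,t)$.

\begin{theorem}[Loss of integrability]\label{th:3}
Let $D=\R^2$ or $D=\T^2$, and let $\gamma<1$ be sufficiently close to $1$. There exist even data in $C^\gamma(D)$ and times $0<t_1<t_2$ such that every even weak solution defined beyond $t_2$ satisfies
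$$
\theta^+(t)\notin L^{2/(1-\gamma)}(D)\quad\mbox{for all}\quad t\in[t_1,t_2].
$$
\end{theorem}

All three results follow from one local criterion. It concerns a thin vertical wall with a notch, that is, with few dislocations on the slip planes close to $y=0$. The notch is described by a nonincreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $r^{1/2}\omega(r)$ is nondecreasing. We put
$$
\Omega(r)=\int_r^1\frac{\omega(q)}{q}\dd q\quad\mbox{for}\quad r\le1,\qquad \Omega(r)=0\quad\mbox{for}\quad r>1.
$$
Let $Q=[-3/8,3/8]^2$. We assume that, for some $w_0\in(0,1/32]$ and for the small constant $\eps$ of the theorem below,
\begin{equation}\label{wall}
\theta_0^-=0\ \mbox{ in }Q,\qquad\theta_0^+=0\ \mbox{ in }Q\setminus\{|y|\le 1/8,\ |x|\le w_0+\eps|y|\},
\end{equation}
and that the mass per slip plane $\mu(y)=\int_{-3/8}^{3/8}\theta_0^+(x,y)\dd x$ satisfies
\begin{equation}\label{notch}
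\mu(y)\le|y|\,\omega(|y|)\ \mbox{ for }|y|\le\tfrac18,\qquad \mu(y)\ge\tfrac12|y|\,\omega(|y|)\ \mbox{ for }|y|\le\tfrac1{16}.
\end{equation}
Outside $Q$ the data may be any even densities of finite mass.

\begin{theorem}[Collapse of a notched wall]\label{th:4}
There are absolute constants $\eps\in(0,1/32]$ and $C_0\ge2$ with the following property. Assume \eqref{wall}, \eqref{notch} and $\int_D(\theta_0^++\theta_0^-)\dd z\le M$. Let $V$ be a number such that
\begin{equation}\label{V}
V\ge C_0M\qquad\mbox{and}\qquad C_0\,\omega(r)\le\Omega(r)+V\quad\mbox{for}\quad 0<r\le1.
\end{equation}
Let $w=w(t)$ solve
\begin{equation}\label{ode}
w'=-\frac{\eps}{64}\,w\,\big(\Omega(w)+V\big),\qquad w(0)=w_0,
\end{equation}
and put $w=0$ from the time
\begin{equation}\label{Tc}
T_c=\frac{64}{\eps}\int_0^{w_0}\frac{\dd r}{r\,(\Omega(r)+V)}
\end{equation}
on, if this time is finite. Then every even weak solution on $[0,T)$ satisfies
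\begin{equation}\label{conc}
\int_{[-R,R]^2}\theta^+(z,t)\dd z\ge\frac14R^2\omega(R)
\end{equation}
whenever $t<T$, $t\le 1/(4V)$, $0<R\le1/16$ and $R\ge4w(t)$.
\end{theorem}

The heuristics behind this theorem are as follows. On the slip planes at height $r$, the mutual repulsion of dislocations acts at the rate $\omega(r)$. Each dyadic group of planes further away compresses them horizontally, and these contributions add up to the much larger rate $\Omega(r)$. As the wall gets thinner, planes closer to $y=0$ begin to attract, and the compression accelerates.

\begin{remark}
The Osgood condition $T_c<\infty$ is the exact threshold for this mechanism. By formula \eqref{avg} below, any even wall with $\mu(y)\le|y|\omega(|y|)$ generates on the line $y=0$ a velocity not exceeding $4|x|(\omega(|x|)+\Omega(|x|))$. Under \eqref{V}, this velocity cannot bring a point to the origin in finite time if $T_c=\infty$. That is the case for Lipschitz notches.
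\end{remark}

\begin{remark}
We do not decide whether smooth data can blow up. Our data are not Lipschitz continuous in $y$, and the corresponding slip has an unbounded $y$-derivative. Hence they lie outside the class of $C^{1,\gamma}$ slips of \cite{EH}, and outside the Sobolev classes of \cite{LMX,WC}. For smooth solutions we obtain only that no bound on the density in terms of the $C^\gamma$-norm of the data is possible, see Remark \ref{rem:smooth}. We also do not claim that $T^*=T_c$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The logarithmic accumulation of strain over many scales is central in the work of Kiselev and \v Sver\'ak \cite{KS} and of Elgindi \cite{El} on the Euler equations, and the latter also uses H\"older data to make it dominant. An Osgood condition governs blow-up for aggregation equations \cite{BCL}. We use the symmetrization of Delort and Schochet \cite{D,S}, an iteration in the spirit of Marchioro \cite{Ma}, and localized moments as in the blow-up criteria of \cite{BKZ} for chemotaxis. The main new point is a family of exponential moments, one for each dyadic group of slip planes, whose estimate closes without any bound on the density.
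\end{remark}

\subsection{Organization of the paper}

Section \ref{s2} contains the definition of weak solutions and the local theory. In Section \ref{s3}, we show that for a short time the wall is separated from all other dislocations. Theorem \ref{th:4} is proved in Section \ref{s4}. In Section \ref{s5}, we construct the initial data and deduce Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}.

\section{Notion of solutions and local theory}\label{s2}

We write $\theta=\theta^+-\theta^-$ and $\Theta=\theta^++\theta^-$.

\begin{definition}[Weak solution]
A pair of nonnegative functions $\theta^\pm$ is a \emph{weak solution} of \eqref{eq}--\eqref{ini} on $[0,T)$ if the following holds. The functions $\theta^\pm(t)$ depend continuously on $t$ in the sense of distributions, satisfy \eqref{ini}, and have finite masses independent of $t$. Moreover,
$$
\theta^\pm\in L^\infty\big(0,T;(L\log L)_{\rm loc}\big),\qquad u\in L^2\big(0,T;H^1_{\rm loc}\big),
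$$
and \eqref{eq} holds in the sense of distributions.
\end{definition}

As in \cite{CEMR}, the products $u\theta^\pm$ are locally integrable by the Trudinger inequality.

Since $\nabla K$ is a Calder\'on--Zygmund operator with a smooth homogeneous symbol, we have the classical estimates (see, e.g., \cite[Chs.~3, 4 and 8]{MB})
\begin{equation}\label{CZ}
\begin{split}
&\|\nabla u\|_p\le Cp\,\|\theta\|_p\quad(2\le p<\infty),\qquad \|u\|_{C^{1,\gamma}}\le C\big(\|\theta\|_{C^\gamma}+\|\theta\|_1\big),\\
&\|\nabla u\|_\infty\le C\big(1+\|\theta\|_1+\|\theta\|_\infty\log(e+\|\theta\|_{C^\gamma})\big).
\end{split}
\end{equation}
The next result is an adaptation of the arguments of Yudovich and of Beale, Kato and Majda, both presented in \cite{MB}.

\begin{theorem}[Uniqueness, local existence and continuation]\label{th:local}
Let $\theta_0^\pm\ge0$ be bounded, and compactly supported if $D=\R^2$. Then \eqref{eq}--\eqref{ini} has at most one bounded weak solution, and this solution is even if the data are even.

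If $\theta_0^\pm\in C^\gamma(D)$, then there is a maximal $T^*\in(0,\infty]$ and a solution such that $\theta^\pm\in L^\infty(0,T;C^\gamma)$ and $u\in L^\infty(0,T;C^{1,\gamma})$ for all $T<T^*$. If $T^*<\infty$, then $\int_0^{T^*}\|\Theta(t)\|_\infty\dd t=\infty$.
\end{theorem}

\begin{proof}
{\it Step 1: Uniqueness.} Let $\theta^\pm$ and $\tilde\theta^\pm$ be bounded weak solutions. Their velocities $u$ and $\tilde u$ are bounded, so the supports stay compact when $D=\R^2$. The bounded functions
$$
f^\pm(t)=\mp\int_0^t\big(u\theta^\pm-\tilde u\tilde\theta^\pm\big)\dd t'
$$
satisfy
$$
f^\pm_x=\theta^\pm-\tilde\theta^\pm,\qquad f^\pm_t=\mp uf^\pm_x\mp(u-\tilde u)\tilde\theta^\pm .
$$
By \eqref{K}, we have $\|u-\tilde u\|_2\le4\pi\|f^+-f^-\|_2$. Hence $Y=\|f^+\|_2^2+\|f^-\|_2^2$ obeys
\begin{equation}\label{Y}
Y'\le\int_D|u_x|\big((f^+)^2+(f^-)^2\big)\dd z+CY\le Cp\,Y^{1-1/p}
\end{equation}
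for all $p\ge2$, with $C$ independent of $p$. It follows that $Y(t)\le(Ct)^p$. Letting $p\to\infty$, we get $Y=0$ for $t<1/C$, and we repeat the argument. The system is invariant under $x\mapsto-x$, so evenness follows from uniqueness.

\medskip
{\it Step 2: Existence.} For a given $u\in L^\infty(0,T;C^{1,\gamma})$, the linear equations in \eqref{eq} are solved by characteristics. Their solutions keep their sign and mass, and
\begin{equation}\label{hold}
\|\theta^\pm(t)\|_{C^\gamma}\le\|\theta_0^\pm\|_{C^\gamma}+C\int_0^t\big(\|\nabla u\|_\infty\|\theta^\pm\|_{C^\gamma}+\|\nabla u\|_{C^\gamma}\|\theta^\pm\|_\infty\big)\dd t'.
\end{equation}
Define $\theta_{n+1}^\pm$ by solving them with the velocity $K*\theta_n$. By \eqref{CZ} and \eqref{hold}, the iterates are bounded in $C^\gamma$ on an interval which depends only on the $C^\gamma$-norm and the mass of the data. Since the velocities are now Lipschitz, the computation of Step~1 for consecutive iterates gives $Y_{n+1}'\le C(Y_{n+1}+Y_n)$. So the iterates converge to a solution.

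\medskip
{\it Step 3: Continuation.} By \eqref{CZ} and \eqref{hold}, the function $Z=e+\|\theta^+\|_{C^\gamma}+\|\theta^-\|_{C^\gamma}$ satisfies
$$
Z(t)\le Z(0)+C\int_0^t(1+\|\Theta\|_\infty)\,Z\log Z\dd t'.
$$
Thus $Z$ is bounded as long as $\int\|\Theta\|_\infty\dd t$ is finite, and then the solution can be continued by Step 2.
\end{proof}

\section{Isolation of the wall}\label{s3}

In this section and in the next one, we consider an even weak solution under the assumptions of Theorem \ref{th:4}. The letter $K$ now always denotes the kernel \eqref{K} on $\R^2$. It is odd and satisfies $|K(z)|\le1/|z|$. Constants denoted by $C$ and $c$ are absolute, and in particular independent of $\eps$ and $C_0$.

Let $Q_0=(-1/2,1/2)^2$. On $Q$ we have
$$
u=K*(\one_{Q_0}\theta)+h,\qquad\|h(t)\|_{C^1(Q)}\le CM .
$$
For $D=\R^2$, this holds because $Q$ is at distance $1/8$ from the complement of $Q_0$. For $D=\T^2$, it holds because the periodic kernel differs from $K$ by a function which is biharmonic, hence smooth, in $(-1,1)^2$.

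\begin{lemma}[Symmetrized equation]\label{lem:sym}
Let $\varphi$ be $C^1$ in time, smooth in space, and supported in the interior of $Q$. Then $\int\varphi\,\Theta\dd z$ is absolutely continuous in time, and
\begin{equation}\label{sym}
\begin{split}
\frac{\rm d}{{\rm d}t}\int\varphi\,\Theta\dd z={}&\int\big(\varphi_t\,\Theta+h\,\varphi_x\,\theta\big)\dd z\\
&+\frac12\iint_{Q_0\times Q_0}K(z-z')\big(\varphi_x(z)-\varphi_x(z')\big)\,\theta(z)\,\theta(z')\dd z\dd z'.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The sum of the two equations in \eqref{eq} is $\Theta_t+(u\theta)_x=0$. It remains to identify $\int\varphi_x(u-h)\theta\dd z$ with the double integral. Let $K_n$ be the convolutions of $K$ with radial mollifiers. They are odd and bounded, and $|K_n(z)|\le C/|z|$. The identity for $K_n$ follows by exchanging $z$ and $z'$. For almost every $t$, we have $K_n*(\one_{Q_0}\theta)\to u-h$ in $H^1$ near the support of $\varphi$, and $\theta\in L\log L$ there. So the single integrals converge by the Trudinger inequality. The double integrals converge by dominated convergence, because $\varphi_x$ is Lipschitz.
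\end{proof}

The velocity of a weak solution need not be bounded. Nevertheless, empty regions are invaded at a finite speed.

\begin{lemma}[Empty corridors]\label{lem:cor}
For $t\le c/M$, we have $\Theta(t)=0$ in the set $\{5/32\le|x|\le7/32,\ |y|\le1/4\}$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $x>0$. Let $W>0$ be a speed to be chosen. For $Wt\le1/32$ and $k\ge0$, define the nested rectangles
$$
P_k(t)=\Big\{\Big|x-\frac3{16}\Big|\le\frac{1+2^{-k}}{16}-Wt,\quad|y|\le\frac14+\frac{2^{-k}}{16}\Big\}
$$
and the masses $m_k(t)=\int_{P_k(t)}\Theta(t)\dd z$. By \eqref{wall}, we have $m_0(0)=0$. We shall prove by induction that
\begin{equation}\label{mk}
m_k(t)\le8^{2-k}M\quad\mbox{for}\quad t\le c/M .
\end{equation}
The lemma follows as $k\to\infty$.

For $k\le2$, estimate \eqref{mk} is obvious. For $k\ge3$, take
$$
\varphi=f(|x-3/16|+Wt)\,g(y),
$$
where $f,g$ are smooth with values in $[0,1]$, and $f$ is nonincreasing. We choose them so that $\varphi=1$ on $P_k$, $\varphi=0$ outside $P_{k-1}$, and $|\nabla\varphi_x|\le C4^k$. Note that $\varphi_t=-W|\varphi_x|$.

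In the double integral in \eqref{sym}, the pairs with both points in $P_{k-2}$ contribute at most $C4^km_{k-2}^2\le C8^{-k}M^2$. Any other pair which contributes has one point in $P_{k-1}$ and one outside $P_{k-2}$. For $j\le k-3$, the set $P_j\setminus P_{j+1}$ is at distance at least $2^{-j-6}$ from $P_{k-1}$. Hence, for $z\in P_{k-1}$, the induction hypothesis gives
$$
\int_{Q_0\setminus P_{k-2}}\frac{\Theta(z')}{|z-z'|}\dd z'\le CM+C\sum_{j=0}^{k-3}2^jm_j\le CM .
$$
We conclude that
$$
\frac{\rm d}{{\rm d}t}\int\varphi\,\Theta\dd z\le(CM-W)\int|\varphi_x|\,\Theta\dd z+C8^{-k}M^2 ,
$$
with $C$ independent of $k$. Choosing $W=CM$, we get $m_k(t)\le Ct\,8^{-k}M^2$. This implies \eqref{mk} if $c$ is small.
\end{proof}

From now on $t\le1/(4V)$. If $C_0$ is large, Lemma \ref{lem:cor} applies at these times. Let $\nu=\nu_t$ be the measure with density $\theta^+(t)$ restricted to the rectangle $\{|x|\le3/16,\ |y|\le1/4\}$.

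\begin{lemma}[Equation of the wall]\label{lem:wall}
The measure $\nu_t$ is even in $x$, it is supported in $B=[-5/32,5/32]\times[-1/8,1/8]$, and its marginal in $y$ is $\mu(y)\dd y$. There is a function $b=b(z,t)$ with $|b|\le CM|x|$ on $B$ such that
\begin{equation}\label{nu}
\frac{\rm d}{{\rm d}t}\int\varphi\dd\nu=\int(\varphi_t+b\,\varphi_x)\dd\nu+\frac12\iint K(z-z')\big(\varphi_x(z)-\varphi_x(z')\big)\dd\nu\dd\nu
\end{equation}
for every $\varphi$ which is $C^1$ in time and smooth in space.
\end{lemma}

\begin{proof}
Test each equation in \eqref{eq} with $f(x)g(y)$, where $f=1$ for $|x|\le5/32$, $f=0$ for $|x|\ge7/32$, and $g$ is supported in $(-1/4,1/4)$. By Lemma \ref{lem:cor}, the integrals $\int fg\,\theta^\pm\dd z$ are constant in time. Thus no negative dislocations appear between the corridors, and the marginal of $\nu_t$ is conserved. In particular, $\nu_t$ is supported in $B$, and all other dislocations are at distance at least $1/16$ from $B$.

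It follows that $b=u-K*\nu$ satisfies $|b_x|\le CM$ on $B$. Since $b$ is odd in $x$, we get $|b|\le CM|x|$. Identity \eqref{nu} is \eqref{sym} applied to $\varphi$ multiplied by a cut-off function equal to $1$ near $B$.
\end{proof}

\section{Exponential moments and proof of Theorem \ref{th:4}}\label{s4}

Put $\Omega_V=\Omega+V$. By \eqref{V}, we have $(r\Omega_V)'=\Omega_V-\omega\ge0$ on $(0,1)$. Hence, for $0<r\le r'$,
\begin{equation}\label{mono}
\omega(r')\le\omega(r)\le\Big(\frac{r'}r\Big)^{1/2}\omega(r'),\qquad\Omega_V(r')\le\Omega_V(r)\le\frac{r'}r\,\Omega_V(r').
\end{equation}
In particular, $\int_0^r\omega(q)\dd q\le2r\omega(r)$. Also $r\Omega_V(r)\to0$ as $r\to0$, so the function $w$ is of class $C^1$.

The attraction inside the wall is visible in the formula
$$
K_x(x,y)=-\frac{x^4-6x^2y^2+y^4}{(x^2+y^2)^3},
$$
which gives
\begin{equation}\label{Kx}
|K_x(x,y)|\le\frac1{y^2},\qquad K_x(x,y)\le-\frac4{5y^2}\quad\mbox{if}\quad|x|\le\frac{|y|}8 .
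\end{equation}
Since $K$ is odd in $x$, the average force exerted by two mirror-image dislocations is
\begin{equation}\label{avg}
\frac12\big(K(x-x',\eta)+K(x+x',\eta)\big)=\frac12\int_{-x}^xK_x(x'+q,\eta)\dd q .
\end{equation}

We fix $R\in(0,1/16]$ and introduce
$$
\ell=\sqrt{y^2+R^2},\qquad\lambda=e^{-Vt}\in[3/4,1],\qquad s=|x|+w+\ell,\qquad\delta=\frac{\eps\ell^2}{s}.
$$
Note that $s<1$ on $B$ and $\delta\le\eps\ell$. Our weight is
\begin{equation}\label{E}
E(z,t)=\exp\Big(-\frac{w}{\eps\ell}\Big)\cosh\Big(\frac{\lambda x}{\eps\ell}\Big).
\end{equation}
It is bounded in the region $|x|\le w+\eps\ell$ and grows exponentially away from it.

Take a smooth $\chi\ge0$, supported in $(1/2,2)$, such that $\sum_{j\in\Z}\chi(2^{-j}r)=1$ for $r>0$. Define
$$
R_j=2^jR,\qquad\chi_j(y)=\chi(\ell/R_j),\qquad J_j(t)=\int\chi_jE\dd\nu_t,\qquad N_j=R_j^2\,\omega(R_j).
$$
Then $J_j=0$ unless $R\le R_j\le1$, so only finitely many moments are involved. By \eqref{notch},
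\begin{equation}\label{mass}
\int\chi_j\dd\nu\le8N_j .
\end{equation}
We shall show that, with $A=2^{12}$, the bound
\begin{equation}\label{boot}
J_j(t)\le AN_j\quad\mbox{for all }j
\end{equation}
persists in time. For this purpose we split the double integral in \eqref{nu} by means of the symmetric set of close pairs
$$
\CC=\big\{(z,z'):\ |z-z'|\le\max\{\delta(z),\delta(z')\}\big\}.
$$

\begin{lemma}[Close pairs]\label{lem:close}
For $\varphi=\chi_jE$, we have
$$
\iint_\CC|K(z-z')|\,|\varphi_x(z)-\varphi_x(z')|\dd\nu\dd\nu\le\frac C\eps\,\omega(R_j)\sum_{|i-j|\le2}J_i .
$$
\end{lemma}

\begin{proof}
Direct differentiation gives
$$
|\nabla\delta|\le4\eps\le\frac18,\qquad|\nabla\log E|\le\frac1{\eps\ell}+\frac{|x|+w}{\eps\ell^2}=\frac1\delta .
$$
By the first inequality, $(z,z')\in\CC$ implies that $z'$ lies in the disc $\Delta_z$ with centre $z$ and radius $2\delta(z)$. On this disc, $\ell$ changes by a factor between $1-2\eps$ and $1+2\eps$, while $\delta$ and $E$ change by bounded factors. From
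$$
\varphi_x=\chi_j\,\frac{\lambda E}{\eps\ell}\,\tanh\Big(\frac{\lambda x}{\eps\ell}\Big)
$$
we obtain $|\nabla\varphi_x|\le CE/(\eps\ell\delta)$. Therefore, the integrand is bounded by $CE/(\eps\ell\delta)$ evaluated at $z$. It vanishes unless $R_j/4\le\ell(y)\le4R_j$, and there $\sum_{|i-j|\le2}\chi_i=1$.

Finally, \eqref{notch} gives $\nu(\Delta_z)\le8\delta\ell\,\omega(\ell)$. Integrating first in $z'$ and then in $z$, and using \eqref{mono}, we get the claim.
\end{proof}

The remaining pairs generate the velocity
$$
U(z)=\int_{\{z':\,(z,z')\notin\CC\}}K(z-z')\dd\nu(z').
$$

\begin{lemma}[Attraction by distant slip planes]\label{lem:far}
If $\eps$ is a sufficiently small absolute constant and \eqref{boot} holds at time $t$, then on $B$
$$
\sgn(x)\,U(z)\le-\frac14|x|\,\Omega(s)+CM|x|+C\log(1/\eps)\,s\,\omega(s).
$$
\end{lemma}

\begin{proof}
Here $s$, $\ell$ and $\delta$ are evaluated at $z$.

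\medskip
{\it Step 1: The planes $|y'|<32s$.} We use only $|K(z-z')|\le1/\max\{\delta,|y-y'|\}$. By \eqref{notch} and \eqref{mono}, the planes $|y'|\le2\ell$ contribute at most
$$
C\ell\,\omega(\ell)\log\frac{3\ell}\delta\le Cs\,\omega(s)\Big(\frac\ell s\Big)^{1/2}\log\frac{3s}{\eps\ell}\le C\log(1/\eps)\,s\,\omega(s).
$$
For $2\ell<|y'|<32s$, we have $|y-y'|\ge|y'|/2$. So these planes contribute at most $4\int_0^{32s}\omega(q)\dd q\le Cs\,\omega(s)$.

\medskip
{\it Step 2: The planes $|y'|\ge32s$.} No point of these planes forms a close pair with $z$, and $\nu$ is even. Hence we may replace $K(z-z')$ by the average \eqref{avg}, with $\eta=y-y'$ and $\frac{31}{32}|y'|\le|\eta|\le\frac{33}{32}|y'|$.

By \eqref{Kx}, this average multiplied by $\sgn(x)$ never exceeds $2|x|/y'^2$. If $|x'|\le|y'|/16$, then $|x|+|x'|\le|\eta|/8$, and it is at most $-|x|/(2y'^2)$. So the contribution of these planes to $\sgn(x)U$ is bounded above by
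\begin{equation}\label{two}
-\frac{|x|}2\int_{|y'|\ge32s}\frac{\mu(y')}{y'^2}\dd y'+\frac52|x|\int_S\frac{\dd\nu(z')}{y'^2},
\end{equation}
where $S=\{|y'|\ge32s,\ |x'|>|y'|/16\}$.

The lower bound in \eqref{notch}, integrated over $1/32\le|y|\le1/16$, shows that $\omega(1/16)\le CM$. Thus $\Omega(1/16)\le CM$, and
$$
\int_{|y'|\ge32s}\frac{\mu(y')}{y'^2}\dd y'\ge\Omega(32s)-\Omega(1/16)\ge\Omega(s)-4\,\omega(s)-CM .
$$

\medskip
{\it Step 3: Dislocations outside the cone.} On $S$, both $w$ and $R$ are at most $|y'|/32$. Therefore
$$
\lambda|x'|-w\ge\frac{|y'|}{64}\ge\frac{\ell(y')}{65},\qquad\mbox{so that}\qquad E(z')\ge\frac12e^{1/(65\eps)} .
$$
Using \eqref{boot} and the inequality $\omega(R_i)\log2\le\int_{R_i/2}^{R_i}\omega(q)\dd q/q$, we find
$$
\int_S\frac{\dd\nu(z')}{y'^2}\le Ce^{-1/(65\eps)}\sum_{2s\le R_i\le1}\frac{J_i}{R_i^2}\le CA\,e^{-1/(65\eps)}\,\Omega(s).
$$
For small $\eps$, the second term in \eqref{two} is thus at most $|x|\Omega(s)/4$. Adding the three steps ends the proof.
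\end{proof}

We now fix $\eps\le1/32$ so that Lemma \ref{lem:far} holds and $80A\,e^{-1/(3\eps)}\le1$. The constant $C_0$ is chosen afterwards, and is increased finitely many times below.

\begin{lemma}[Decay of the weight]\label{lem:super}
If \eqref{boot} holds at time $t$, then on $B$
$$
E_t+(U+b)E_x\le\Omega_V(\ell)\Big(1-\frac E{64}\Big).
$$
\end{lemma}

\begin{proof}
Put $\kappa=\eps/64$. We have
$$
E_t=\frac{|w'|}{\eps\ell}E-VxE_x,\qquad E_x=\frac{\lambda E}{\eps\ell}\tanh\Big(\frac{\lambda x}{\eps\ell}\Big),
$$
and $|w'|\le\kappa s\,\Omega_V(s)$ by \eqref{ode} and \eqref{mono}. If $C_0$ is large, then \eqref{V} together with Lemmas \ref{lem:wall} and \ref{lem:far} yields
$$
\sgn(x)(U+b)-V|x|\le-\frac14|x|\,\Omega_V(s)+\kappa s\,\Omega_V(s).
$$
Consequently,
\begin{equation}\label{br}
E_t+(U+b)E_x\le\frac{\Omega_V(s)\,E}{\eps\ell}\Big(2\kappa s-\frac{\lambda|x|}4\tanh\frac{\lambda|x|}{\eps\ell}\Big).
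\end{equation}

{\it Case 1: $|x|\ge\eps\ell+w/2$.} Here $s\le2|x|/\eps$ and
$$
\lambda\tanh\frac{\lambda|x|}{\eps\ell}\ge\frac34\tanh\frac34>\frac38 .
$$
So the bracket in \eqref{br} is at most $2\kappa s-3\kappa s=-\kappa s$. Since $s\,\Omega_V(s)\ge\ell\,\Omega_V(\ell)$, the right-hand side of \eqref{br} is at most $-\Omega_V(\ell)E/64$.

\medskip
{\it Case 2: $|x|<\eps\ell+w/2$.} Here $E\le\exp(1-w/(2\eps\ell))\le e$ and $s\le2(\ell+w)$, so that $sE/\ell\le2e$. Since $\Omega_V(s)\le\Omega_V(\ell)$, the right-hand side of \eqref{br} is at most $\Omega_V(\ell)\,e/16$. This is less than $\Omega_V(\ell)(1-e/64)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
{\it Step 1: Propagation of the moment bounds.} At $t=0$, assumption \eqref{wall} gives $E\le e$ on the support of $\nu_0$. Hence $J_j(0)\le8eN_j$ by \eqref{mass}.

Suppose that \eqref{boot} holds on an interval $[0,t_0]$, and apply \eqref{nu} to $\varphi=\chi_jE$. Outside the symmetric set $\CC$, the kernel is bounded and the symmetrization can be undone. Thus
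$$
J_j'=\int\chi_j\big(E_t+(U+b)E_x\big)\dd\nu+\frac12\iint_\CC K(z-z')\big(\varphi_x(z)-\varphi_x(z')\big)\dd\nu\dd\nu .
$$
By \eqref{mono}, we have $\frac12\Omega_V(R_j)\le\Omega_V(\ell)\le2\Omega_V(R_j)$ on the support of $\chi_j$, and $N_i\le16N_j$ for $|i-j|\le2$. Lemmas \ref{lem:close} and \ref{lem:super} and estimate \eqref{mass} now give
$$
J_j'\le\Omega_V(R_j)\Big(16N_j-\frac{J_j}{128}\Big)+\frac{CA}\eps\,\omega(R_j)N_j\le\Omega_V(R_j)\Big(17N_j-\frac{J_j}{128}\Big),
$$
where the last inequality follows from \eqref{V} if $C_0$ is large. Therefore,
$$
J_j\le17\cdot128\,N_j<AN_j\quad\mbox{on}\quad[0,t_0].
$$
The finitely many functions $J_j$ are continuous. So \eqref{boot} holds for all $t\le1/(4V)$ with $t<T$.

\medskip
{\it Step 2: Concentration.} Let $R\ge4w(t)$. If $|y|\le R<|x|$, then $\lambda|x|-w\ge R/2\ge\ell/3$, and so $E\ge\frac12e^{1/(3\eps)}$. Moreover, $\chi_0+\chi_1=1$ for $|y|\le R$, and $N_1\le4N_0$. By the choice of $\eps$,
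$$
\nu_t\big(\{|y|\le R<|x|\}\big)\le2e^{-1/(3\eps)}(J_0+J_1)\le10A\,e^{-1/(3\eps)}N_0\le\frac18N_0 .
$$
On the other hand, by Lemma \ref{lem:wall} and \eqref{notch},
$$
\nu_t\big(\{|y|\le R\}\big)\ge\int_{R/2\le|y|\le R}\mu(y)\dd y\ge\frac38N_0 .
$$
Subtracting these two inequalities, we obtain \eqref{conc}.
\end{proof}

\section{Construction of singular solutions}\label{s5}

Fix an even function $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi\dd x=1$. Fix also $\zeta\in C_c^\infty(-1/8,1/8)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/16,1/16]$. Given $\omega$ and $w_0$, we set
\begin{equation}\label{data}
\mu(y)=\zeta(y)\,|y|\,\omega(|y|),\qquad\vartheta(x,y)=\frac{\mu(y)}{w_0+\eps|y|}\,\phi\Big(\frac{x}{w_0+\eps|y|}\Big).
\end{equation}
In the examples below, $\mu\le L$. For $D=\R^2$, we take $\theta_0^+=\vartheta$ and $\theta_0^-=0$. For $D=\T^2$, we take
$$
\theta_0^+=\vartheta(x,y)+\big(L-\mu(y)\big)\psi(x),\qquad\theta_0^-=L\,\psi(x)\qquad\mbox{in}\quad Q_0,
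$$
where $\psi\ge0$ is a fixed smooth, even, $1$-periodic function which vanishes on $[-3/8,3/8]$ and has mean $1$. In both cases, the data are even, and they satisfy \eqref{wall} and \eqref{notch} with $M=2L$.

\begin{proof}[Proof of Theorem \ref{th:1}]
{\it Step 1: Choice of the notch.} Let
\begin{equation}\label{log}
\omega(r)=L\Big(2+\log^+\frac{w_0}r\Big).
\end{equation}
This function is nonincreasing, and $r^{1/2}\omega(r)$ is nondecreasing. We have $\mu\le L/4$ and $\mu(y)\le L(2|y|+w_0)$. The latter bound gives $\vartheta\le CL/\eps$, uniformly in $w_0$. Since $|\nabla\theta_0^\pm|\le C(w_0,L)(1+|\log|y||)$, the data belong to $C^\gamma$ for every $\gamma<1$. They are smooth with respect to $x$.

\medskip
{\it Step 2: The collapse time.} For $r\le1$ and $q=\log^+(w_0/r)$, we compute
$$
\Omega(r)=2L\log\frac1r+\frac L2q^2 .
$$
Since $C_0(2+q)\le\frac12q^2+2C_0+\frac12C_0^2$, condition \eqref{V} holds with $V=(2C_0+\frac12C_0^2)L$, whatever the value of $w_0$. Moreover,
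\begin{equation}\label{small}
T_c\le\frac{64}{\eps L}\int_0^\infty\frac{\dd q}{2\log(1/w_0)+q^2/2}=\frac{32\pi}{\eps L\sqrt{\log(1/w_0)}} .
\end{equation}
We choose $w_0$ so small that $T_c<\min\{\tau,1/(4V)\}$.

\medskip
{\it Step 3: Conclusion.} The H\"older solution is even by Theorem \ref{th:local}. If $T^*>T_c$, then \eqref{conc} gives $\|\theta^+(T_c)\|_\infty\ge\omega(R)/16$ for all small $R$. This is impossible, because $\omega$ is unbounded. Hence $T^*\le T_c<\tau$, and the integral in the statement diverges by Theorem \ref{th:local}. A weak solution bounded on $D\times(0,T)$ with $T>T^*$ would coincide with the H\"older solution before $T^*$, which contradicts this divergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
For $n\ge1$, let $z_n=(0,2^{-n})$ and $r_n=2^{-n-2}$. The squares $z_n+r_nQ_0$ are disjoint. Let $\vartheta_n$ be given by \eqref{data} and \eqref{log}, with $L=2^{-n}$ and with $w_0=w_{0,n}$ to be chosen. We put
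$$
\theta_0^+(z)=\sum_{n\ge1}\vartheta_n\Big(\frac{z-z_n}{r_n}\Big).
$$
Since $\|\vartheta_n\|_\infty\le C2^{-n}/\eps$, this function is continuous. It is even and compactly supported, and its mass is at most $1$ for any choice of the numbers $w_{0,n}$.

Suppose that a bounded weak solution exists on $[0,T)$. It is even by Theorem \ref{th:local}. The kernel $K$ is homogeneous of degree $-1$, so $\theta^+(z_n+r_nz,t)$ is again an even weak solution. Its mass is at most $r_n^{-2}$, and its initial value in $Q$ is $\vartheta_n$. Theorem \ref{th:4} applies to it with $V_n=(2C_0+\frac12C_0^2)\,r_n^{-2}$.

By \eqref{small}, we can fix each $w_{0,n}$ in advance so that the corresponding time $T_c$ is less than $1/(4V_n)$. For large $n$, this time is less than $T$, and \eqref{conc} shows that $\theta^+(T_c)$ is unbounded. This is a contradiction, because a bounded and weakly continuous solution is bounded at every time.
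\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $1-1/C_0\le\gamma<1$, and use \eqref{data} with $\omega(r)=Lr^{\gamma-1}$. The data belong to $C^\gamma$, and $\omega=(1-\gamma)\Omega+L$ on $(0,1]$. So \eqref{V} holds with $V=2C_0L$. The integral in \eqref{Tc} converges, and $t_1=T_c$ is less than $t_2=1/(4V)$ if $w_0$ is small.

Let $t\in[t_1,t_2]$ and $p=2/(1-\gamma)$. By \eqref{conc} and the H\"older inequality,
$$
\frac L4R^{1+\gamma}\le\int_{[-R,R]^2}\theta^+(t)\dd z\le(2R)^{1+\gamma}\,\|\theta^+(t)\|_{L^p([-R,R]^2)}
$$
for all small $R$. If $\theta^+(t)$ belonged to $L^p$, the last norm would tend to zero as $R\to0$. This is impossible.
\end{proof}

\begin{remark}\label{rem:smooth}
For a given $R$, the proof of \eqref{conc} uses the lower bound in \eqref{notch} only for $R/2\le|y|\le1/16$. In the last proof, we may therefore multiply $\mu$ by a cut-off function of $y/R$ which vanishes for $|y|\le R/4$ and equals $1$ for $|y|\ge R/2$. This gives $C^\infty$ data which are bounded in $C^\gamma$ uniformly in $R$. Each of the corresponding solutions either blows up by the fixed time $T_c$, or satisfies $\|\theta^+(T_c)\|_\infty\ge LR^{\gamma-1}/16$, where $R$ is arbitrarily small.
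\end{remark}

\end{document}
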